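# Exact Asymptotic Incoherence for Fourier Sampling with Wavelet and Polynomial Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Adcock and Hansen showed that the line coherences of Fourier sampling are $\Theta(N^{-1})$ against Daubechies wavelets and $\Theta(N^{-2/3})$ against Legendre polynomials. We replace both estimates by exact asymptotic laws for much larger classes of bases. With optimal orderings, the rate $N^{-1}$ holds for compactly supported wavelet bases in every dimension and for every expansive dilation, without any regularity assumption. Its coefficient is an explicit log-periodic function. For one-dimensional dyadic wavelets this coefficient has the sharp upper bound $2$. It can also be made arbitrarily small, and for frequency orderings we determine the smoothness that this costs. For polynomials we find constants common to all Jacobi weights with a positive Hölder factor of exponent above $1/3$, and show that $1/3$ is the exact threshold. Finally, we characterise the pairs of decay bounds that a unitary matrix can satisfy.

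**Index Terms.** Compressed sensing, local coherence, Fourier sampling, wavelets, orthogonal polynomials.

## I. Introduction

Classical compressed sensing [3], [4] requires the measurements to be incoherent with the basis in which the signal is sparse. This fails for the Fourier measurements of magnetic resonance imaging, because low frequencies correlate strongly with coarse wavelets and with polynomials of low degree. Subsampling still works because these correlations decay, and their decay determines the sampling densities in the recovery guarantees of [5], [6].

Let $(\rho(m))_{m\in\mathbb N}$ and $(\tau(n))_{n\in\mathbb N}$ be orderings of an orthonormal sampling basis and an orthonormal reconstruction basis. Set
$$U_{m,n}=\langle\tau(n),\rho(m)\rangle,\qquad \mu(U)=\sup_{m,n}|U_{m,n}|^2 .$$
Let $\pi_N$ project onto the $N$th coordinate and $R_N$ onto the coordinates $N,N+1,\dots$. As in [1], we call $\mu(\pi_NU),\mu(U\pi_N)$ the *line coherences* and $\mu(R_NU),\mu(UR_N)$ the *block coherences*. This paper determines their leading terms and how these depend on the reconstruction basis.

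### A. Order Notations and Conventions

We write $f\lesssim g$ for $f=\mathcal O(g)$, $f=\Theta(g)$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$. Lebesgue measure is $|\cdot|$, and $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. For $0<\epsilon\le1/2$, the sampling basis is
$$\chi_k(x)=\epsilon^{d/2}e^{2\pi i\epsilon k\cdot x}\mathbf 1_{\Omega_\epsilon}(x),\qquad k\in\mathbb Z^d,\qquad \Omega_\epsilon=[-\tfrac1{2\epsilon},\tfrac1{2\epsilon}]^d .$$
When $d=1$, a *frequency ordering* lists it by nondecreasing $|k|$, so that $\chi_k$ has position $N\sim2|k|$.

Put $\nu(k)=\sup_n|\langle\tau(n),\chi_k\rangle|^2$, and let $\mu_N^*$ be the $N$th largest of these numbers. Every ordering satisfies $\mu(R_NU)\ge\mu_N^*$. For the bases studied here, $\nu$ is positive and tends to zero. Hence there is a *best ordering*, for which $\mu(\pi_NU)=\mu(R_NU)=\mu_N^*$. An ordering is *optimal* if $\mu(R_NU)=\mathcal O(\mu_N^*)$.

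### B. Related Results

Krahmer and Ward [6] bounded the row coherences for discrete Haar wavelets in one and two dimensions. Jones, Adcock and Hansen [1] proved that both line coherences are $\Theta(N^{-1})$ for one-dimensional Daubechies wavelets. Their sequel [2, Theorem 2.3] is the strongest earlier wavelet result known to us. It gives the optimal rate $\Theta(N^{-1})$ for separable Daubechies wavelets in all dimensions, with orderings that depend on the wavelet when $d\ge3$. Recent work on shearlets [7] finds a slower rate.

The upper bounds in these papers rest on pointwise Fourier decay, such as $|\hat\psi(\xi)|\lesssim|\xi|^{-1/2}$ in [1]. That estimate already fails for some orthonormal wavelets with four filter taps. We use a weak-type inequality instead, which needs only $\psi\in L^2$ and compact support, and which also identifies the leading term.

For Legendre polynomials, [1] obtains $\Theta(N^{-2/3})$ when $\epsilon\le0.45$, and [2] treats tensor products. The proof uses the exact expression of their Fourier transforms as Bessel functions. We prove an asymptotic substitute for this expression for general weights. The degenerate stationary point involved also causes the $t^{-1/3}$ dispersion of Jacobi operators [8], which concerns a different integral.

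In [1], isometries with prescribed coherence bounds are constructed, but they are not surjective. A theorem of Müller and Tomilov [9, Theorem 2.4], applied to the bilateral shift, gives a unitary matrix with $|U_{m,n}|^2\le a_ma_n$ for any positive nonsummable sequence $(a_n)$. Theorem 4 is a modest extension of this to two unrelated sequences.

## II. Main Results

### A. Coherence Bounds

Let $A$ be a real $d\times d$ matrix whose eigenvalues all have modulus greater than $1$. Put $q=|\det A|$ and $\Lambda=A^\top$. Let $\psi_1,\dots,\psi_L$ be compactly supported unit vectors of $L^2(\mathbb R^d)$, called *generators*.

**Definition 1.** A *wavelet-type basis* is an orthonormal system in $L^2(\Omega_\epsilon)$ whose closed span contains $L^2([-1,1]^d)$, and which is the disjoint union of a finite set $B_0$ and *levels* $B_j$, $j\ge J\ge1$, such that:

- $\#B_j=\Theta(q^j)$;
- every element of $B_j$ is a translate of some $q^{j/2}\psi_\ell(A^j\cdot)$;
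- every $\ell$ occurs in every level.

A *leveled ordering* lists $B_0,B_J,B_{J+1},\dots$ in turn.

This covers standard, boundary, separable and nonseparable wavelets, as well as multiwavelets. Define
$$h=\max_\ell|\hat\psi_\ell|^2,\qquad F(\xi)=\sup_{i\in\mathbb Z}q^{-i}h(\Lambda^{-i}\xi),\qquad \Phi(y)=yF^*(y),$$
where $F^*(y)=\inf\{t>0:|\{F>t\}|\le y\}$ is the decreasing rearrangement of $F$.

**Theorem 1 (Fourier-Wavelet Case).** *Every wavelet-type basis has the following properties.*

*(i) For a leveled ordering, if $\tau(N)$ has level $j$ and generator $\psi_\ell$, then*
$$\mu(U\pi_N)\sim\epsilon^dq^{-j}\|\hat\psi_\ell\|_\infty^2=\Theta(N^{-1}).$$

*(ii) $\Phi(qy)=\Phi(y)$. If $N,n\to\infty$ and $\epsilon^dNq^{-n}\to y$, where $y>0$ is a continuity point of $\Phi$, then $N\mu_N^*\to\Phi(y)$. If $\Phi$ is continuous, then*
$$\mu_N^*=\frac{\Phi(\epsilon^dN)+o(1)}{N}.\tag{1}$$

*(iii) In all cases $\mu_N^*=\Theta(N^{-1})$, and*
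$$0<\inf\Phi=\liminf_{N\to\infty}N\mu_N^*\le\limsup_{N\to\infty}N\mu_N^*=\sup\Phi\le\frac{qL}{q-1}.\tag{2}$$

Since $F^*$ is monotone, (ii) excludes at most countably many $y$. For the bases of [1] it excludes none.

**Corollary 1.** *For one-dimensional standard or boundary Daubechies wavelets, (1) holds. Moreover, for a frequency ordering with $\rho(N)=\chi_k$, we have $\mu(\pi_NU)\sim\epsilon F(\epsilon k)$.*

Next let
$$w(x)=(1-x)^\alpha(1+x)^\beta v(x),\qquad\alpha,\beta>-1,$$
where $v$ is positive and continuous on $[-1,1]$. Let $p_n$ be the orthonormal polynomials for $w$, with positive leading coefficients. The functions $\varphi_n=\sqrt w\,p_n$ form an orthonormal basis of $L^2[-1,1]$, which we order by $\tau(N)=\varphi_{N-1}$. The Legendre case is $w=1$. With $\mathrm{Ai}$ the Airy function, put
$$\kappa=2^{1/3}\max_{\mathbb R}\mathrm{Ai}=0.6748\ldots.$$

**Theorem 2 (Fourier-Polynomial Case).** *Suppose that $\theta\mapsto v(\cos\theta)$ is Hölder continuous with an exponent greater than $1/3$. For every $\epsilon\in(0,1/2]$ and every frequency ordering,*
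$$\mu(U\pi_N)\sim2\pi\epsilon\kappa^2N^{-2/3},\qquad \mu(\pi_NU)\sim2(\pi\epsilon)^{1/3}\kappa^2N^{-2/3}.\tag{3}$$
*The threshold is sharp. With exponent $1/3$, (3) can fail. With any smaller exponent, even $\mu(U\pi_N)=\mathcal O(N^{-2/3})$ can fail.*

### B. Optimality Results

Let $\mathcal W$ be the class of compactly supported orthonormal wavelets on $\mathbb R$ that come from a dyadic multiresolution analysis with a finite filter. Each gives a standard basis, described in Section V. Put
$$\Gamma(\psi)=\sup_\xi|\xi||\hat\psi(\xi)|^2\in(0,\infty].$$

**Theorem 3 (Optimal Constants).**

*(i) For all $\psi\in\mathcal W$, all admissible $J,\epsilon$ and all $N$, we have $\mu_N^*\le(3+2\pi)/N$. Also $\limsup N\mu_N^*\le2$, and no smaller constant works for all of $\mathcal W$. More generally, the last bound in (2) is sharp for $A=2I$, $L=2^d-1$.*

*(ii) For $\psi\in\mathcal W$ and a frequency ordering,*
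$$\limsup_{N\to\infty}N\mu(\pi_NU)=2\Gamma(\psi).$$
*Thus frequency orderings are optimal if and only if $\Gamma(\psi)<\infty$. For each $a>0$ there are a four-tap wavelet and an admissible $\epsilon$ for which they give $\mu(\pi_NU)\ne\mathcal O(N^{-a})$.*

*(iii) For all $0<s\le1/8$ and $p\in\mathbb N$,*
$$\frac s4\le\inf\{\Gamma(\psi):\psi\in\mathcal W\cap H^s(\mathbb R)\text{ has at least }p\text{ vanishing moments}\}\le56s .$$

In particular, $\limsup N\mu_N^*$ has supremum $2$ and infimum $0$ over $\mathcal W$. The asymptotic row coherence of any given Daubechies wavelet can therefore be improved by an arbitrary constant factor, although Theorem 1 rules out an improvement in the rate. General bases are subject to a weaker restriction.

**Theorem 4 (Unitary Matrices).** *For $f,g:\mathbb N\to(0,1]$, the following are equivalent:*

1. *some unitary $U$ has $\mu(\pi_NU)\le f(N)$ and $\mu(U\pi_N)\le g(N)$ for all $N$;*
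2. *$\sum f(N)=\sum g(N)=\infty$;*
3. *some real unitary $U$ with finitely supported rows and columns has $|U_{m,n}|^2\le f(m)g(n)$ for all $m,n$.*

## III. Outline for the Remainder of the Paper

Sections IV and V collect the tools. Section VI proves Theorem 1 and Corollary 1. Section VII proves Theorem 2 and depends only on Section V-B. Theorems 3 and 4 are proved in Sections VIII and IX.

## IV. Coherences and Orderings

Passing to a best ordering is a decreasing rearrangement, so we need two facts about level sets.

**Lemma 1.** *If $0\le u\in L^1(\mathbb R^d)$ and $t>0$, then*
$$\sum_{i\in\mathbb Z}q^i|\{u>q^it\}|\le\frac q{q-1}\frac{\|u\|_1}t .$$

*Proof.* For each $\xi$, the sum of those $q^i$ with $q^it<u(\xi)$ is at most $\frac q{q-1}u(\xi)/t$. Integrate in $\xi$. ∎

**Lemma 2.** *Let $F_n,F\ge0$ be measurable and finite almost everywhere. Suppose that $|\{|F_n-F|>t\}|\to0$ for every $t>0$. If $y_n\to y>0$, then all limit points of $F_n^*(y_n)$ lie in $[F^*(y+),F^*(y-)]$.*

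*Proof.* We have $\{F_n>a+t\}\subset\{F>a\}\cup\{|F_n-F|>t\}$, and the same holds with $F$ and $F_n$ exchanged. Hence, for fixed $t>0$ and $0<\eta<y$, and all large $n$,
$$F^*(y+\eta)-t\le F_n^*(y_n)\le F^*(y-\eta)+t .$$
Let $t,\eta\to0$. ∎

## V. Bases & Ordering

### A. Standard Wavelets

Let $\psi\in\mathcal W$ have scaling function $\phi$. Its *standard basis* consists of those functions $2^{J/2}\phi(2^J\cdot-k)$ and $2^{j/2}\psi(2^j\cdot-k)$, $j\ge J$, whose supports meet $(-1,1)$. We call $J,\epsilon$ *admissible* if all these supports lie in $\Omega_\epsilon$. The basis is then of wavelet type, with the scaling functions forming $B_0$.

We use the following facts from [10, Chapters 5–6] and [11, Chapter 7]. The squared modulus $M$ of the low-pass filter is a $1$-periodic trigonometric polynomial satisfying
$$M\ge0,\qquad M(0)=1,\qquad M(x)+M(x+\tfrac12)=1.\tag{4}$$
Moreover $\sum_k|\hat\phi(x+k)|^2=1$ almost everywhere, and
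$$|\hat\phi(\xi)|^2=\prod_{i\ge1}M(2^{-i}\xi),\qquad|\hat\psi(2\xi)|^2=M(\xi+\tfrac12)|\hat\phi(\xi)|^2.\tag{5}$$
Conversely, every trigonometric polynomial that satisfies (4) and is positive on $[-1/4,1/4]$ arises from some $\psi\in\mathcal W$. This follows from the Fejér–Riesz factorisation and Mallat's criterion. If $M$ has degree $n$, then $\phi$ and $\psi$ are supported in intervals of length $n$. If $M$ vanishes to order $2p$ at $1/2$, then $\psi$ has $p$ vanishing moments.

Telescoping (5) gives $|\hat\phi(\xi)|^2=\sum_{j\ge1}|\hat\psi(2^j\xi)|^2$. Consequently, for $s>0$,
$$\Gamma(\phi)\le\Gamma(\psi)\le2\Gamma(\phi),\qquad \phi\in H^s\iff\psi\in H^s.\tag{6}$$

### B. Polynomial Bases

Under the hypothesis of Theorem 2, fix $1/3<\sigma<\sigma_1<1/2$ with $v(\cos\theta)\in C^{\sigma_1}$. The Szegő function [12, Chapter X] of the weight is
$$D(z)=c(1-z)^{\alpha+1/2}(1+z)^{\beta+1/2}e^{g(z)}.$$
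Here $g$ is analytic in the unit disc, has real Taylor coefficients, and satisfies $\operatorname{Re}g(e^{i\theta})=\frac12\log v(\cos\theta)$. The constant $c>0$ is chosen so that $|D(e^{i\theta})|^2=w(\cos\theta)|\sin\theta|$. By Privalov's theorem [16], $g$ is $\sigma_1$-Hölder on the closed disc. The function $D$ belongs to the Hardy space $H^2$ of the disc, and $D(0)>0$.

We identify $L^2[-1,1]$ with $L^2[0,\pi]$ through the unitary map $f\mapsto\sqrt{\sin\theta}f(\cos\theta)$. Then $\varphi_n$ becomes $|D|p_n(\cos\theta)$. Let $e_\omega$ be the image of $e^{i\omega x}$, and let $\Pi_m$ be the orthogonal projection onto the span of $\varphi_0,\dots,\varphi_m$.

## VI. Fourier-Wavelet Case

Translation does not change the modulus of a Fourier transform. Therefore
$$\nu(k)=\max\Big\{\nu_0(k),\ \epsilon^d\sup_{j\ge J}q^{-j}h(\epsilon\Lambda^{-j}k)\Big\},\tag{7}$$
where $\nu_0(k)=\max_{f\in B_0}|\langle f,\chi_k\rangle|^2$ is summable by Parseval's identity.

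**Outline of Argument:** We rescale (7) by $\Lambda^{-n}$ and view it as a step function. Pointwise control is unavailable, because $F$ may be unbounded on every open set. We show instead that the step functions converge to $F$ in measure on all of $\mathbb R^d$, which suffices by Lemma 2. Compact support enters through a form of the Plancherel–Pólya inequality [17].

**Lemma 3.** *For every $R>0$, the function $h^\#(\xi)=\sup_{|\eta|\le R}h(\xi-\eta)$ is integrable.*

*Proof.* Take a Schwartz function $\zeta$ equal to $1$ on the supports of the generators. Then $\hat\psi_\ell=\hat\psi_\ell*\hat\zeta$, so
$$\sup_{|\eta|\le R}|\hat\psi_\ell(\cdot-\eta)|\le|\hat\psi_\ell|*\sup_{|\eta|\le R}|\hat\zeta(\cdot-\eta)| .$$
The right side is the convolution of an $L^2$ function with an $L^1$ function, so it is in $L^2$. ∎

*Proof of Theorem 1.* **Columns:** We have $\mu(U\pi_N)=\epsilon^dq^{-j}\sup_k|\hat\psi_\ell(\epsilon\Lambda^{-j}k)|^2$. Since $\|\Lambda^{-j}\|\to0$ and $\hat\psi_\ell$ is continuous, the supremum tends to $\|\hat\psi_\ell\|_\infty^2$. The sizes of the levels give $N=\Theta(q^j)$. This proves (i).

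**The Profile:** A union bound, Lemma 1 and $\|h\|_1\le L$ give
$$|\{F>t\}|\le\sum_iq^i|\{h>q^it\}|\le\frac{qL}{(q-1)t}.$$
Thus $F$ is finite almost everywhere and $\Phi\le qL/(q-1)$. From $F(\Lambda\xi)=F(\xi)/q$ we obtain $F^*(qy)=F^*(y)/q$, that is, $\Phi(qy)=\Phi(y)$. Since $F\ge h$, the function $F^*$ is positive near $0$, and hence everywhere. By monotonicity, $\inf\Phi\ge F^*(q)>0$.

**Convergence in Measure:** On the cell $\epsilon\Lambda^{-n}(k+[0,1)^d)$, which has volume $\epsilon^dq^{-n}$, define
$$F_n=\epsilon^{-d}q^n\nu(k),\qquad E_n=\epsilon^{-d}q^n\nu_0(k).$$
Fix $t>0$. Dominated convergence gives
$$|\{E_n>t\}|\le\sum_k\min\{\epsilon^dq^{-n},\nu_0(k)/t\}\to0 .$$
Put $\delta_j=h$ for $j<J$, and
$$\delta_j(\xi)=\sup_{\eta\in\epsilon\Lambda^{-j}[0,1]^d}|h(\xi-\eta)-h(\xi)|\qquad(j\ge J).$$
Choose $R$ so that all the sets $\epsilon\Lambda^{-j}[0,1]^d$, $j\ge J$, lie in the ball of radius $R$. Then $\delta_j\le h^\#$ for all $j$, and $\delta_j\to0$ pointwise as $j\to\infty$. By Lemma 3, $\|\delta_j\|_1\to0$.

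Write $j=i+n$ in (7). If $\xi$ lies in the cell of $k$, then $\Lambda^{-i}\xi-\epsilon\Lambda^{-j}k\in\epsilon\Lambda^{-j}[0,1)^d$. Comparing the two suprema term by term gives
$$|F_n(\xi)-F(\xi)|\le\max\Big\{E_n(\xi),\ \sup_{i\in\mathbb Z}q^{-i}\delta_{i+n}(\Lambda^{-i}\xi)\Big\}.$$
Hence
$$|\{|F_n-F|>t\}|\le|\{E_n>t\}|+\sum_{i\in\mathbb Z}q^i|\{\delta_{i+n}>q^it\}|.\tag{8}$$
Each term of the series tends to zero. It is also bounded by $q^i|\{h^\#>q^it\}|$, which is summable by Lemmas 1 and 3. So the right side of (8) is finite and tends to zero. In particular $|\{F_n>2t\}|<\infty$ for every $t$, which shows that $\nu(k)\to0$.

**Conclusion:** By construction, $F_n^*((N-1)\epsilon^dq^{-n})=\epsilon^{-d}q^n\mu_N^*$. If $\epsilon^dNq^{-n}\to y$, Lemma 2 places all limit points of $N\mu_N^*$ in $[\Phi(y+),\Phi(y-)]$. This gives the limit in (ii).

Every sequence $N\to\infty$ has a subsequence along which $\epsilon^dNq^{-n}\to y\in[1,q]$ for suitable $n$. It follows that (1) holds when $\Phi$ is continuous, and that in general all limit points of $N\mu_N^*$ lie in $[\inf\Phi,\sup\Phi]$. Conversely, $\Phi$ is right-continuous and its continuity points are dense, so every value of $\Phi$ is a limit point. This proves (2). ∎

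*Proof of Corollary 1.* The wavelets and scaling functions concerned have Fourier transforms that are $\mathcal O(|\xi|^{-1})$ [1, Section VI]. Thus $G(\xi)=|\xi|h(\xi)$ tends to zero at $0$ and at $\pm\infty$, and
$$|\xi|F(\xi)=\sup_iG(2^{-i}\xi)$$
is continuous for $\xi\ne0$. It is positive, because the zeros of the entire function $\hat\psi_1$ do not accumulate at $0$. Being invariant under doubling, it lies between two positive constants.

Hence $F$ takes every positive value, and $|\{a<F<b\}|>0$ whenever $0<a<b$. So $F^*$ has no jumps and (1) holds. Finally, (7) gives
$$\big||k|\nu(k)-|\epsilon k|F(\epsilon k)\big|\le|k|\nu_0(k)+\sup_{j<J}G(2^{-j}\epsilon k)\to0 .\qquad∎$$

## VII. 1D Fourier-Polynomial Case

**Outline of Argument:** Szegő's theory [12, Chapter XII] approximates $\varphi_n$ in $L^2$ by
$$u_n(\theta)=\sqrt{2/\pi}\,\operatorname{Re}\big(e^{in\theta}D/|D|\big).$$
Lemma 4 quantifies this by the classical method. That is not enough for the rows, where $n$ may be much smaller than the frequency $\omega$. Lemma 5 shows that the Fourier transform of the error is small in that range too. Lemma 6 then reduces the Fourier transform of $u_n$ to a Bessel function. Implied constants may depend on $w,\sigma,\sigma_1$.

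**Lemma 4.** *We have $\Pi_nu_n=c_n\varphi_n$ with $c_n>0$ and $c_n\to1$. For all $m\ge n\ge0$,*
$$\|u_n-\Pi_mu_n\|\lesssim(m+1)^{-\sigma}.\tag{9}$$

*Proof.* We have
$$\langle u_n,\varphi_k\rangle=(2\pi)^{-1/2}\int_{-\pi}^\pi e^{in\theta}D(e^{i\theta})p_k(\cos\theta)\,d\theta .$$
Since $D$ has no negative frequencies and $D(0)>0$, this is zero for $k<n$ and positive for $k=n$.

Let $Q$ be a real polynomial of degree at most $m$. Then
$$\operatorname{Re}\Big(e^{in\theta}\frac D{|D|}\overline{DQ}\Big)=|D|\operatorname{Re}\big(e^{in\theta}\overline{Q(e^{i\theta})}\big)$$
lies in the range of $\Pi_m$. To prove (9), it therefore suffices to find, for large $m$, such a $Q$ with $\|DQ-1\|_{L^2(\mathbb T)}\lesssim m^{-\sigma}$.

Put $\delta=m^{-\sigma/\sigma_1}$ and $r=1-\delta$. On the circle, $e^{g(z)-g(rz)}=1+\mathcal O(\delta^{\sigma_1})$. The factor $((1-z)/(1-rz))^{\alpha+1/2}$ is $1+\mathcal O(\delta/|1-z|)$ when $|1-z|\ge2\delta$, and is $\mathcal O((|1-z|/\delta)^{\alpha+1/2})$ otherwise. As $\alpha>-1$, its $L^2$ distance from $1$ is $\mathcal O(\delta^{1/2})$. The factor at $-1$ behaves in the same way, and each factor is bounded near the other's singularity. Hence
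$$\|D(z)/D(rz)-1\|_{L^2(\mathbb T)}\lesssim\delta^{\sigma_1}=m^{-\sigma}.$$
Let $Q$ be the Taylor polynomial of degree $m$ of $1/D(rz)$. The Taylor coefficients of $1/D$ grow at most polynomially, while $r^m\le\exp(-m^{1-\sigma/\sigma_1})$. So the truncation error decays uniformly, faster than any power of $m$. This proves (9).

Finally, $\|u_n\|\to1$ by the Riemann–Lebesgue lemma. Taking $m=n$ in (9) gives $c_n\to1$. ∎

**Lemma 5.** *For $n,\omega\ge0$, we have $\langle u_n-c_n\varphi_n,e_\omega\rangle=o((n+\omega)^{-1/3})$ as $n+\omega\to\infty$.*

*Proof.* If $\omega\le10(n+1)$, apply (9) with $m=n$. Assume from now on that $\omega>10(n+1)$. We first show that, for all $m$,
$$\|\Pi_me_\omega\|\lesssim\omega^{-\sigma}+m\omega^{-1}\sqrt{\log\omega}.\tag{10}$$
Let $f=\sqrt wP$ have norm one, with $\deg P\le m$, and extend $f$ by zero. Write $w_0=w/v$, $f_0=\sqrt{w_0}P$, $t=\pi/\omega$ and $I=[-1+t,1-t]$. Then $\|f_0\|\lesssim1$ and
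$$2\Big|\int f(x)e^{-i\omega x}dx\Big|\le\int|f(x+t)-f(x)|\,dx .$$
By Cauchy–Schwarz, the points with $x\notin I$ or $x+t\notin I$ contribute $\mathcal O(t^{1/2})$. At the other points,
$$|\sqrt{v(x+t)}-\sqrt{v(x)}|\lesssim t^\sigma(1-x^2)^{-\sigma/2},$$
so they contribute $\mathcal O(t^\sigma+t\int_I|f_0'|)$. Now $|f_0'|\lesssim\sqrt{w_0}|P'|+|f_0|/(1-x^2)$. Expanding $P$ in Jacobi polynomials and using their differential equation gives
$$\int(1-x^2)w_0|P'|^2\le m(m+\alpha+\beta+1)\int w_0|P|^2 .$$
By Cauchy–Schwarz again, $\int_I|f_0'|\lesssim m\sqrt{\log\omega}+t^{-1/2}$. This proves (10).

Put $m_i=2^i(n+1)-1$, and let $l$ be the first index with $m_l+1\ge\omega$. Then
$$u_n-c_n\varphi_n=\sum_{0\le i<l}(\Pi_{m_{i+1}}-\Pi_{m_i})u_n+(u_n-\Pi_{m_l}u_n).$$
By (9) and (10), its inner product with $e_\omega$ is bounded by a constant times
$$\sum_{0\le i<l}(m_i+1)^{-\sigma}\Big(\omega^{-\sigma}+\frac{(m_i+1)\sqrt{\log\omega}}\omega\Big)+\omega^{-\sigma}\lesssim\omega^{-\sigma}\sqrt{\log\omega}.$$
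Since $\sigma>1/3$, the lemma follows. ∎

**Lemma 6.** *Let $b\in C^\sigma[-\pi,\pi]$ with $b(0)=0$. Let $\Psi(t)=nt-\omega\sin t$ with $n,\omega\ge0$. Then $\int_{-\pi}^\pi be^{i\Psi}=o(\lambda^{-1/3})$ as $\lambda=n+\omega\to\infty$.*

*Proof.* By symmetry, it suffices to treat $[0,\pi]$. Let $t_0=\arccos(n/\omega)$ if $n\le\omega$, and $t_0=0$ otherwise. Then $t_0\le\pi/2$ and
$$|\Psi'(t)|=|n-\omega\cos t|\gtrsim\lambda|t-t_0|(t+t_0).\tag{11}$$
Since $2\sigma<1$, this gives $\int_0^\pi|\Psi'|^{-\sigma}\lesssim\lambda^{-\sigma}$. It also shows that an interval on which $\int|\Psi'|\le2\pi$ has length $\mathcal O(\lambda^{-1/3})$. If that interval lies in $[\eta,\pi]$, its length is $\mathcal O((\eta\lambda)^{-1/2})$.

Cut $[0,\pi]$ at $t_0$ and at $\eta=\lambda^{-1/6}$. On each piece $I$, the derivative $\Psi'$ is monotone and of one sign. Starting at the end where $|\Psi'|$ is smallest, divide $I$ into cells on which $\Psi$ changes by exactly $2\pi$, and one remainder. Let $\ell$ be the greatest of their lengths. The first cell and the remainder contribute at most $2\ell\sup_I|b|$.

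On every other cell $\Delta$ we have $|\Psi'|\ge2\pi/\ell$ and $\int_\Delta\Psi'e^{i\Psi}=0$. Therefore
$$\Big|\int_\Delta e^{i\Psi}\Big|\le2\pi\operatorname{osc}_\Delta(1/\Psi').$$
By monotonicity, these bounds sum to at most $\ell$. Replacing $b$ on $\Delta$ by one of its values costs at most $[b]_\sigma|\Delta|^{1+\sigma}$, where $[b]_\sigma$ is the Hölder seminorm. Jensen's inequality gives $|\Delta|^{1+\sigma}\le(2\pi)^\sigma\int_\Delta|\Psi'|^{-\sigma}$. Thus, for any $b\in C^\sigma$,
$$\Big|\int_Ibe^{i\Psi}\Big|\le3\ell\sup_I|b|+C[b]_\sigma\lambda^{-\sigma}.\tag{12}$$
When $b(0)=0$, the sum over the pieces is $\mathcal O(\eta^\sigma\lambda^{-1/3}+(\eta\lambda)^{-1/2}+\lambda^{-\sigma})=o(\lambda^{-1/3})$. ∎

*Proof of Theorem 2.* Put $a(\theta)=|\sin\theta|^{1/2}D/|D|$. On each open half-circle, $\arg D$ is $\operatorname{Im}g$ plus an affine function of $\theta$. Since the first factor of $a$ vanishes at $0$ and $\pi$, we have $a\in C^\sigma(\mathbb T)$. Using $a(-\theta)=\overline{a(\theta)}$ and substituting $\theta=t-\pi/2$ gives
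$$\langle u_n,e_\omega\rangle=\frac{(-i)^n}{\sqrt{2\pi}}\int_{-\pi}^\pi a(t-\tfrac\pi2)e^{i(nt-\omega\sin t)}dt .$$
Here $|a(-\pi/2)|=1$. Bessel's integral and Lemmas 5 and 6 now give
$$c_n|\langle\varphi_n,e_\omega\rangle|=\sqrt{2\pi}\,|J_n(\omega)|+o((n+\omega)^{-1/3}).\tag{13}$$
As $\varphi_n$ is real, $|\langle\varphi_n,\chi_k\rangle|^2=\epsilon|\langle\varphi_n,e_\omega\rangle|^2$ with $\omega=2\pi\epsilon|k|$.

We use two published facts. Landau [14] proved that $|J_n(x)|\le\kappa n^{-1/3}$ for $n>0$ and $x\ge0$. By [15, §§10.19–10.20],
$$n^{1/3}J_n(n+tn^{1/3})\to2^{1/3}\mathrm{Ai}(-2^{1/3}t)$$
locally uniformly in $t$. Let $t_*$ be a point where this limit equals $\kappa$.

**Columns:** By (13) and Landau's bound, $\sup_\omega|\langle\varphi_n,e_\omega\rangle|\le(\sqrt{2\pi}\kappa+o(1))n^{-1/3}$. The point of $2\pi\epsilon\mathbb Z$ nearest to $n+t_*n^{1/3}$ attains this asymptotically. This is the first formula in (3).

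**Rows:** Fix $0<\eta<1$ and let $\omega\to\infty$. If $n\le(1-\eta)\omega$, then $t_0$ in (11) is bounded below. So (12) with $b=1$ gives $J_n(\omega)=\mathcal O_\eta(\omega^{-1/2})$. For larger $n$, use Landau's bound. Since $\inf c_n>0$ and $c_n\to1$,
$$\limsup_{\omega\to\infty}\ \omega^{1/3}\sup_n|\langle\varphi_n,e_\omega\rangle|\le\sqrt{2\pi}\kappa(1-\eta)^{-1/3}.$$
Let $\eta\to0$. The integer $n$ nearest to $\omega-t_*\omega^{1/3}$ gives the matching lower bound. Since $\omega\sim\pi\epsilon N$, the second formula follows.

**Sharpness:** Let $0<\gamma\le1/3$ and $n_k=2^{2^k}$, and let $T_n$ denote the Chebyshev polynomials. Set
$$f=1+6\sum_{k\ge k_0}n_k^{-\gamma}T_{n_k},\qquad w=v=f^{-2},$$
with $k_0$ so large that $1/2\le f\le3/2$. The lacunary series $f(\cos\theta)$ is $\gamma$-Hölder, and hence so is $v(\cos\theta)$.

The number $\int T_np_nw$ is the $L^2(w)$ distance from $T_n$ to the polynomials of lower degree. For the weight $\sqrt{1-x^2}$ and $n\ge1$, that distance is $\frac12\sqrt{\pi/2}$. Since $w\ge\frac49\sqrt{1-x^2}$, we obtain $\int T_np_nw\ge1/3$. For $n=n_k$, orthogonality then gives
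$$\int\varphi_n=\int fp_nw\ge2n_k^{-\gamma}-\mathcal O(n_{k+1}^{-\gamma}).$$
The zero frequency alone therefore yields $\limsup N^{2\gamma}\mu(U\pi_N)\ge4\epsilon$. As $4>2\pi\kappa^2$, both sharpness claims follow. ∎

## VIII. Optimality

### A. The Largest Constant

*Proof of Theorem 3(i).* **Upper Bound:** Put $\delta=\epsilon2^{-J}$. By admissibility, we may translate $\psi$ so that it is supported in $[-\frac1{2\delta},\frac1{2\delta}]$. Then $\|\hat\psi'\|_2\le\pi/\delta$, so $\|h'\|_1\le2\pi/\delta$. Since $\int h'=0$, the negative part of $h'$ has integral at most $\pi/\delta$. Hence
$$u(\xi):=\sup_{0\le\eta\le\delta}h(\xi-\eta)\le h(\xi)+\int_{\xi-\delta}^\xi(h')_-$$
satisfies $\|u\|_1\le1+\pi$. For $j\ge J$,
$$\#\{k:\epsilon2^{-j}h(\epsilon2^{-j}k)>t\}\le\epsilon^{-1}2^j|\{u>2^jt/\epsilon\}| .$$
By Lemma 1, the sum over $j$ is at most $2(1+\pi)/t$. The elements of $B_0$ are translates of one function, so $\sum_k\nu_0(k)=1$. Altogether $\#\{k:\nu(k)>t\}\le(3+2\pi)/t$, which is the first claim. The bound $2$ is (2) with $q=2$ and $L=1$.

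**Lower Bound:** The Daubechies wavelet with $p$ vanishing moments has [10, Chapter 6]
$$M(x)=\cos^{2p}\pi x\sum_{k=0}^{p-1}\binom{p-1+k}{k}\sin^{2k}\pi x .$$
This is the probability of at least $p$ successes in $2p-1$ independent trials with success probability $\cos^2\pi x$. For $|x|<1/4$, Chebyshev's inequality gives $1-M(x)\le\tan^2(2\pi x)/(2p-1)$. By (5), as $p\to\infty$, we have $|\hat\phi|\to1$ on $|\xi|<1/2$ and $|\hat\psi|\to1$ on $1/2<|\xi|<1$.

For the separable basis in dimension $d\ge1$, it follows that $h\to1$ almost everywhere on $1/2<\|\xi\|_\infty<1$. Therefore $\liminf_pF\ge1$ almost everywhere on $[-1,1]^d$. By Fatou's lemma, $\liminf_pF^*(y)\ge1$ for each $y<2^d$. Thus $\sup\Phi\to2^d=qL/(q-1)$. ∎

### B. Frequency Orderings

*Proof of Theorem 3(ii).* By (6) and (7), $|k|\nu(k)\le\Gamma(\psi)$. Given $\xi\ne0$, choose integers $k_j$ with $\epsilon2^{-j}k_j\to\xi$. Then $\liminf_j|k_j|\nu(k_j)\ge|\xi||\hat\psi(\xi)|^2$. Since $N\sim2|k|$, the formula follows. The criterion for optimality then follows from $\mu_N^*=\Theta(N^{-1})$.

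The example uses the cycle $\{1/3,2/3\}$ of the doubling map, a standard obstruction to regularity [10, Chapter 7]. For $0<t<1$, let
$$M(x)=(1-t)\cos^2\pi x+t\cos^23\pi x .$$
By Section V-A, this defines a four-tap wavelet, and $\epsilon=1/6$ is admissible. Since $M(1/3)=M(2/3)=(1+3t)/4$,
$$\nu(2^{n+J+1})\ge\epsilon2^{-J}|\hat\phi(2^n/3)|^2=\epsilon2^{-J}\Big(\frac{1+3t}4\Big)^n|\hat\phi(1/3)|^2,$$
and $\hat\phi(1/3)\ne0$. Choose $t$ with $(1+3t)/4>2^{-a}$. ∎

### C. Small Constants and Smoothness

**Outline of Argument:** If $\Gamma$ is small, the spectral tail of $\phi$ can lose only a small fraction of its energy per octave, which limits smoothness. In the other direction, we choose $M$ close to $1/2$ except near $0$ and $1/2$, which spreads the energy over many octaves. An auxiliary weight makes the product in (5) telescope and so controls every frequency.

*Proof of Theorem 3(iii).* **Lower Bound:** Let $\psi\in\mathcal W\cap H^s$ and $\gamma=\Gamma(\phi)$. We may assume $\gamma<1/4$. Put
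$$I=\{x:\operatorname{dist}(x,\mathbb Z)\ge\tfrac14\},\qquad V_n(x)=\sum_{k:\,|x+k|\ge2^{n-2}}|\hat\phi(x+k)|^2 .$$
We show by induction that $V_n\ge(1-4\gamma)^n$ almost everywhere on $I$. For $n=0$, the sum contains every $k$ and equals $1$.

By periodicity, take $1/4\le|x|\le1/2$. For $r\ge1$, set
$$x_r=2^{-r}x+\tfrac12\in I,\qquad b_r=(1-M(2^{-r}x))\prod_{1\le i<r}M(2^{-i}x).$$
Telescoping gives $\sum_rb_r=1-|\hat\phi(x)|^2\ge1-4\gamma$. Each nonzero integer is uniquely of the form $k=2^{r-1}(2l+1)$. For this $k$, (4) and (5) give
$$x+k=2^r(x_r+l),\qquad|\hat\phi(x+k)|^2=b_r|\hat\phi(x_r+l)|^2 .$$
Hence $V_{n+1}(x)\ge\sum_rb_rV_n(x_r)$, which completes the induction.

Integrating over one period, and using $\phi\in H^s$, we obtain
$$\tfrac12(1-4\gamma)^n\le\int_{|\xi|\ge2^{n-2}}|\hat\phi|^2\lesssim4^{-sn}.$$
Thus $4\gamma\ge1-4^{-s}\ge s$, and (6) gives $\Gamma(\psi)\ge s/4$.

**Upper Bound:** Put $K=1/(8s)\ge1$ and
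$$W(x)=K+\frac1{|\sin\pi x|}+\frac1{K\sin^2\pi x}.$$
For $x\notin\frac12\mathbb Z$, write $S=|\sin\pi x|$, $C=|\cos\pi x|$ and $z=1/(2SC)\ge1$. Using $S^2+C^2=1$, we find
$$W(x)+W(x+\tfrac12)-2W(2x)=\frac2{S+C+1}+\frac{2z^2}K\ge\frac34\Big(1+\frac{2z^2}K\Big).$$
Also $W(2x)/K=1+z/K+z^2/K^2\le1+2z^2/K$. Therefore
$$M_0(x):=\frac{W(x)}{W(x)+W(x+\frac12)}\le\frac{W(x)}{(2+6s)W(2x)}.\tag{14}$$

We replace $M_0$ by a trigonometric polynomial using Bernstein approximation, a filter design device of Caglar and Akansu [13]. Write $M_0(x)=P(\cos^2\pi x)$. The function $P$ extends continuously to $[0,1]$, with $P(0)=0$ and $P(y)+P(1-y)=1$. It is positive on $(0,1]$, and $P(y)/y\to K^2+K+1$ as $y\to0$. So $P(y)\ge cy$ for some $c>0$.

Choose $0<a<1/2$ with $(1-2a)^2(2+6s)\ge2+4s$, and put
$$\tilde P=\min\Big\{1,\max\Big\{0,\frac{P-a}{1-2a}\Big\}\Big\},\qquad P_m(y)=\sum_{k=0}^m\tilde P(k/m)\binom mky^k(1-y)^{m-k}.$$
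Then $\tilde P(y)+\tilde P(1-y)=1$ and $\tilde P\le P/(1-2a)$, and $\tilde P$ vanishes on some interval $[0,\eta]$. For large $m$ we have $P_m\le(1-2a)^{-2}P$ on $[0,1]$. On $[\eta/2,1]$ this follows from uniform convergence of $P_m$ to $\tilde P$. On $[0,\eta/2]$, Chebyshev's inequality gives $P_m(y)\le4y/(m\eta^2)\le cy$.

Let $M(x)=P_m(\cos^2\pi x)$. It satisfies (4), and it is positive on $[-1/4,1/4]$ because $P_m(y)\ge y^m$. It vanishes to order at least $2\eta m$ at $1/2$. For large $m$, it therefore defines a wavelet $\psi\in\mathcal W$ with at least $p$ vanishing moments. By (14),
$$M(x)\le\frac{W(x)}{(2+4s)W(2x)}.\tag{15}$$

If $|\xi|\ge1/(4K)$, write $\xi=2^n\xi_0$ with $n\ge0$ and $1/(4K)\le|\xi_0|<1/(2K)$. Then $|\sin\pi\xi_0|\ge1/(2K)$, so $W(\xi_0)\le7K$. Moreover $W\ge K$ everywhere. If $\xi$ is not a dyadic rational, (5) and (15) give
$$|\hat\phi(\xi)|^2\le\prod_{i=0}^{n-1}M(2^i\xi_0)\le(2+4s)^{-n}\frac{W(\xi_0)}{W(\xi)}\le7(2+4s)^{-n}.\tag{16}$$
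Thus $|\xi||\hat\phi(\xi)|^2\le7/(2K)$. This bound extends to dyadic rationals by continuity, and it holds for $|\xi|<1/(4K)$ because $|\hat\phi|\le1$. By (6), $\Gamma(\psi)\le7/K=56s$.

Finally, by (16), the $n$th octave contributes $\mathcal O((4^s/(1+2s))^n)$ to $\int|\xi|^{2s}|\hat\phi|^2$. Since $4^s<1+2s$ for $0<s<1/2$, the integral converges. Hence $\phi,\psi\in H^s$. ∎

## IX. Theoretical Limits

The construction below alternately completes the columns and the rows of a finite matrix. Each step uses the defect operator familiar from Halmos's dilation [18], spread over many new lines as in the isometry construction of [1].

*Proof of Theorem 4.* Clearly 3 implies 1. Suppose that 1 holds and $\sum f<\infty$. Each row of $U$ tends to zero, so dominated convergence gives $\sum_m|U_{m,n}|^2\to0$ as $n\to\infty$. This is impossible, since every column has norm one. The same argument applies to $U^*$ and $g$, so 1 implies 2.

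Assume 2. Let $X$ be a real $a\times b$ matrix with $\|X\|\le1$ and $|X_{m,n}|^2\le f(m)g(n)$. The entries of $Y=(I-X^\top X)^{1/2}$ have modulus at most one. Choose consecutive finite intervals of integers $I_1,\dots,I_b$, starting at $a+1$, such that
$$S_r:=\sum_{m\in I_r}f(m)\ge\max_{n\le b}\frac1{g(n)}.$$
For $m\in I_r$, append as row $m$ the $r$th row of $Y$ multiplied by $\sqrt{f(m)/S_r}$. The enlarged matrix $X'$ obeys the same entrywise bound, and
$$X'^\top X'=X^\top X+Y^2=I .$$
So its columns are orthonormal. The transposed operation appends columns so that the rows become orthonormal.

Start from the $1\times1$ zero matrix and alternate the two operations. Every matrix obtained has norm at most one. Hence a row or column that has reached norm one is afterwards extended only by zeros. The limiting matrix has orthonormal, finitely supported rows and columns, and satisfies 3. ∎

Take $f(N)=g(N)=1/(N\log(N+2))$ and apply $U$ to the Fourier basis with $\epsilon=1/2$. This gives an orthonormal basis of $L^2[-1,1]$, consisting of trigonometric polynomials, whose line coherences are both $o(N^{-1})$. By Theorem 1, no wavelet-type basis achieves this on either side.

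## X. Outlook and Future Work

The lower bound in Theorem 3(iii) concerns frequency orderings. We do not know whether smooth wavelets can have arbitrarily small $\sup\Phi$, which is the constant for best orderings. The construction in Section VIII-C controls only the rows, and it gives up smoothness, so it does not by itself imply better recovery of images. Deciding that would require weighing the gain in coherence against the change in sparsity. For polynomials, a natural next case is a weight with an interior singularity, especially at $x=0$, the point that produces the leading term in (13).
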